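\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Van}{\operatorname{Van}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Trianalytic tori and Lagrangian fibrations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M\to\P^n$ be a Lagrangian fibration on a projective hyperk\"ahler manifold, and $Z$ a subvariety which is trianalytic compatibly with this fibration and meets a smooth fiber. We prove that either $Z$ has maximal holonomy, up to normalization and a finite covering, or its general fiber is isogenous to a product of elliptic curves. If $Z$ is a torus, the transcendental Hodge lattice of $M$ has rank at most $4$, whatever the dimensions of $Z$ and $M$. As an application, we show that when $b_2(M)\geq 7$, an absolutely trianalytic torus lies in the union of the singular fibers of every Lagrangian fibration over $\P^n$. No assumption is made on the deformation type of $M$.
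\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{V5}, Verbitsky applied the transcendental Hodge algebra to symplectic tori $T$ in a hyperk\"ahler manifold $M$. His obstruction, like the earlier one in \cite{SV}, comes from a Clifford module structure on $H^1(T)$. It forces $\dim T$ to be exponentially large in the number of moduli of $M$, and so says nothing once $\dim M$ is large enough.

Here we give an obstruction which does not depend on dimension. It comes from the action coordinates of a Lagrangian fibration and the positivity of the tangent bundle of its base.

\subsection{Trianalytic tori}

Throughout, $M$ is a compact hyperk\"ahler manifold of maximal holonomy, $\dim_\C M=2n$. A subvariety is {\bf trianalytic} if it is complex analytic for all three complex structures of a hyperk\"ahler structure \cite{V1}. It is {\bf absolutely trianalytic} if this holds for the hyperk\"ahler structure in every K\"ahler class \cite{SV}. All subvarieties of a very general $M$ are absolutely trianalytic. The normalization of a trianalytic subvariety is smooth, and is immersed in $M$ \cite{V3}.

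There are no absolutely trianalytic tori in the known deformation types. This was proved in \cite{V2} for Hilbert schemes of K3 surfaces, in \cite{SV} for O'Grady's manifolds, and in \cite{Ku} for generalized Kummer varieties. Each proof uses either an explicit model of $M$ or the Clifford bound in small dimension.

For an arbitrary deformation type, a substitute for an explicit model is now available. By the recent preprints on the SYZ conjecture \cite{EM,O1}, any $M$ with $b_2\geq 5$ can be deformed to a manifold with a Lagrangian fibration. The base of a projective Lagrangian fibration is $\P^n$ when it is smooth \cite{Hw}, and always according to the preprint \cite{O2}. Our proofs do not use these results, because we take a fibration over $\P^n$ as part of the data.

\subsection{Main results}

Let $M$ be projective, with symplectic form $\Omega$, Beauville--Bogomolov--Fujiki form $q$ and an ample class $h$. Let $\pi:M\to\P^n$ be a Lagrangian fibration, and put $\ell=\pi^*c_1(\mathcal O(1))$. Then $q(\ell)=0$ and $q(h,\ell)>0$.

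\begin{definition}\label{adapted}
Let $Z$ be a compact connected complex manifold of dimension $2g>0$. A holomorphic immersion $f:Z\to M$ is {\bf adapted} to $\pi$ if $f^*\Omega$ is symplectic and, for some $c>0$,
\begin{equation}\label{fujiki}
\int_Z f^*x^{2g}=c\,q(x)^g
\end{equation}
for all $x$ in the span of $\Omega,\bar\Omega,h,\ell$.
\end{definition}

For example, the normalization of an absolutely trianalytic subvariety is adapted to every Lagrangian fibration (Claim \ref{trianalytic}).

\begin{theorem}\label{main}
Let $f:Z\to M$ be adapted to $\pi$, and assume that $f(Z)$ meets a smooth fiber of $\pi$. Replace $Z$ by a finite covering
\[
Z_0\times Z_1\times\dots\times Z_r,
\]
where $Z_0$ is a torus, possibly a point, and $Z_1,\dots,Z_r$ have maximal holonomy.
\begin{description}
\item[(i)] If $\dim Z_0>0$ or $r\geq2$, the components of a general non-empty fiber of $\pi\circ f$ are isogenous to products of elliptic curves.
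\item[(ii)] If $\dim Z_0>0$, then $Z_0$ is isogenous to a product of elliptic curves, and $\dim_\Q H^2_{tr}(M)\leq 4$.
\end{description}
\end{theorem}

A generic member of a projective family of essential dimension $d$ satisfies $\dim_\Q H^2_{tr}(M)\geq d+2$. Therefore it can contain a torus as in Theorem \ref{main} only when $d\leq 2$.

\begin{theorem}\label{absolute}
Let $M$ be a hyperk\"ahler manifold with $b_2(M)\geq7$, not necessarily projective, and $\pi:M\to\P^n$ a Lagrangian fibration. If an irreducible absolutely trianalytic subvariety meets a smooth fiber of $\pi$, its normalization has finite fundamental group. In particular, every absolutely trianalytic torus of positive dimension lies in the union of the singular fibers.
\end{theorem}

These results fall short of the statement one would like to have, that absolutely trianalytic tori never exist. We do not exclude tori lying entirely in singular fibers; Remark \ref{OG6} explains why this case is different. Nor do we treat symplectic tori which are not adapted.

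\subsection{The method}

A $1$-cycle $\gamma$ on a smooth fiber determines a closed holomorphic $1$-form $\alpha_\gamma$, locally on $\P^n$. First we show that these forms vanish along $\pi(f(Z))$ when $\gamma$ is orthogonal to the cycles coming from $Z$. It follows that, at a general singular value, the vanishing cycles affect at most one elliptic curve in a given non-degenerating factor of the fiber of $Z$. When $Z$ is a torus or a product, there are complete curves in the base along which this factor is constant. If the elliptic curves did not generate it, we would obtain a section of $\Omega^1_{\P^n}$ along a complete curve, which is impossible.

The forms $\alpha_\gamma$ and the special K\"ahler metric they define are classical \cite{Du,DM,Fr}. The comparison of volumes in Section \ref{orthogonal} follows the idea of Verbitsky's Wirtinger number \cite{V4}, with the special K\"ahler metric in place of the hyperk\"ahler one. The relation between Hamiltonian flows and the discriminant was studied by Hwang and Oguiso \cite{HO}.

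\section{Adapted immersions}

\begin{claim}\label{trianalytic}
Let $f:Z\to M$ be the normalization of an irreducible subvariety of dimension $2g>0$. Let $W\subset H^{1,1}(M,\R)$ be a subspace. Assume that the subvariety is trianalytic for a non-empty open set of K\"ahler classes in $W$. Then \eqref{fujiki} holds on the span of $\Omega$, $\bar\Omega$ and $W$.
\end{claim}

\begin{proof}
Let $\omega$ be one of these K\"ahler classes. The K\"ahler forms of all induced complex structures give the same volume to $Z$. Hence \eqref{fujiki} holds on the span of $\operatorname{Re}\Omega$, $\operatorname{Im}\Omega$ and $\omega$. Taking $x=\operatorname{Re}\Omega$ shows that $c$ is independent of $\omega$. The union of these $3$-spaces is Zariski dense in the span of $\Omega$, $\bar\Omega$ and $W$.
\end{proof}

We now fix notation for Theorem \ref{main}. The manifold $Z$ is projective, because $f$ is finite. The splitting of a finite covering is the Beauville--Bogomolov decomposition \cite{Be}. There are no other Calabi--Yau factors, because $f^*\Omega$ is symplectic.

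At most one factor has non-zero $H^1$. Therefore $f^*\Omega$ and $f^*h$ are sums of pullbacks from the factors, and $f^*\pi^*\mathcal O(1)$ is an exterior product of globally generated line bundles. The Stein factorization of $\pi\circ f$ thus has the form
\[
Z=\prod Z_i\xrightarrow{\ p=\prod p_i\ }Y=\prod Y_i\xrightarrow{\ \varphi\ }\P^n,
\]
with $Y$ normal and $\varphi$ finite.

By \eqref{fujiki}, the polynomial $\int_Zf^*(h+t\ell)^{2g}$ has degree $g$, so $\dim Y=g$. The general fibers of $p$ are isotropic of dimension $g$. Hence each $p_i$ is a Lagrangian fibration, and its smooth fibers are abelian varieties. The map $p_0$ is the quotient by an abelian subvariety.

Let $B^\circ\subset\P^n$ be the set of regular values of $\pi$, and write $M_b=\pi^{-1}(b)$. Let $Y_i^\circ$ be the set of smooth points of $Y_i$ over which $p_i$ is smooth. The set
\[
Y^\circ=\varphi^{-1}(B^\circ)\cap\prod Y_i^\circ
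\]
is Zariski open. It is non-empty because $f(Z)$ meets a smooth fiber.

Over $Y^\circ$ we have the variation of Hodge structures $\V_y=H_1(M_{\varphi(y)},\Q)$, polarized by $h$. The abelian variety $p^{-1}(y)$ is immersed in $M_{\varphi(y)}$. This gives an $h$-orthogonal decomposition of variations of Hodge structures
\begin{equation}\label{decomposition}
\V=\F\oplus\N,\qquad \F=\bigoplus_i\F_i,\qquad
(\F_i)_y=H_1(p_i^{-1}(y_i),\Q).
\end{equation}

\section{Action forms}

\subsection{Action forms: the definition}

\begin{definition}
Let $b\in B^\circ$ and $\gamma\in H_1(M_b,\R)$. The {\bf action form} $\alpha_\gamma\in T^*_b\P^n$ is given by
\[
\alpha_\gamma(v)=\int_\gamma \iota_{\tilde v}\Omega ,
\]
where $\tilde v$ is any lift of $v$ along $M_b$.
\end{definition}

Identify $H_1(M_b,\R)$ with the space of invariant vector fields on $M_b$. Since $M_b$ is Lagrangian, $\gamma\mapsto\alpha_\gamma$ is a complex linear isomorphism onto $T_b^*\P^n$. If $\gamma$ is a local flat section, $\alpha_\gamma$ is a closed holomorphic $1$-form \cite{Du,DM}.

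The same definition applies to $p$ and to each $p_i$. For $\gamma\in\F_i$, the form $\varphi^*\alpha_\gamma$ is the pullback to $Y$ of the action form of $p_i$.

Fix a K\"ahler form $\omega$ in the class $h$, and put $v_M=\int_{M_b}h^n$. Let $e_1,\dots,e_n$ be a basis of invariant vector fields on $M_b$, with dual holomorphic forms $dw_j$, such that $h|_{M_b}$ is the class of $\sqrt{-1}\sum dw_j\wedge d\bar w_j$. We call such a basis unitary. Along $M_b$ we have
\begin{equation}\label{local}
\Omega=\sum_j\pi^*\alpha_{e_j}\wedge dw_j
\qquad\text{modulo }\pi^*\Lambda^2T_b^*\P^n.
\end{equation}

\subsection{Invariant cycles}

Let $b_0\in\P^n$. Choose a ball $U$ around $b_0$, so small that $M_{b_0}\hookrightarrow\pi^{-1}(U)$ is a homotopy equivalence. For $b\in U\cap B^\circ$, define the space of {\bf vanishing cycles}
\[
\Van=\ker\bigl(H_1(M_b,\Q)\to H_1(\pi^{-1}(U),\Q)\bigr).
\]
These spaces form a local system on $U\cap B^\circ$.

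\begin{proposition}\label{extension}
If $\gamma\in H_1(M_b,\Q)$ is $h$-orthogonal to $\Van$, then $\alpha_\gamma$ extends to a holomorphic $1$-form on $U$.
\end{proposition}

\begin{proof}
The class $h(\gamma,\cdot)\in H^1(M_b)$ annihilates $\Van$. Hence it is the restriction of the class of a closed $1$-form $\beta$ on $\pi^{-1}(U)$. Consider the current
\[
\pi_*(\Omega\wedge\beta\wedge\omega^{n-1})
\]
on $U$. The form being pushed forward has types $(n+2,n-1)$ and $(n+1,n)$, so the current has type $(1,0)$. It is closed, and therefore it is a holomorphic $1$-form. By \eqref{local}, near $b$ it equals
\[
\sum_j\alpha_{e_j}\int dw_j\wedge\beta\wedge\omega^{n-1}
=\pm\frac{v_M}{n}\sum_j dw_j(\gamma)\,\alpha_{e_j}
=\pm\frac{v_M}{n}\,\alpha_\gamma ,
\]
where the integrals are taken over the fibers.
\end{proof}

\subsection{Vanishing cycles}

We need to know that the action of a vanishing cycle tends to zero. The points where we use this may lie in deep strata of the discriminant, so we assume nothing about the singular fiber.

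Let $P$ be a polydisc with coordinates $(t,s)$, $t\in\C$. Let $\varphi:P\to U$ be a holomorphic map with $\varphi(0)=b_0$ and $\varphi(\{t\neq0\})\subset B^\circ$. Assume that the sheaf $\varphi^{-1}R^1\pi_*\Q$ is constant on $\{t=0\}$. Let $P^\circ\subset P$ be the simply connected set where $t\notin\R_{\leq0}$.

\begin{proposition}\label{vanishing}
Let $\gamma$ be a flat section of $\Van$ over $P^\circ$. Then $\varphi^*\alpha_\gamma$ has a primitive $a_\gamma$ on $P^\circ$ such that
\[
\lim_{t\to0^+}a_\gamma(t,s)=0\quad\text{for all }s.
\]
\end{proposition}

\begin{proof}
{\bf Step 1:} By \cite{M1}, the pullback of $\Omega$ to a resolution of any component of any fiber of $\pi$ is zero. By generic smoothness, $\Omega$ then vanishes on each locally closed smooth subvariety of a fiber. Stratifying the fiber, we see that $\Omega$ integrates to zero over every subanalytic $2$-chain contained in it.

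Such chains compute the homology of $M_{b_0}$. Therefore $\Omega=d\theta$ on $\pi^{-1}(U)$, for a smooth $1$-form $\theta$. This form is closed on each smooth fiber, so $a_\gamma=\int_\gamma\theta$ is well defined. Cartan's formula gives $da_\gamma=\varphi^*\alpha_\gamma$.

{\bf Step 2:} The restriction $H^1(\pi^{-1}(U),\Q)\to H^1(M_{\varphi(0,s)},\Q)$ is an isomorphism for $s=0$. By the assumption on $R^1\pi_*\Q$, it is an isomorphism for all $s$.

Fix $s$ and a small $\varepsilon>0$, and consider the compact subanalytic set
\[
X=\{(t,x)\in[0,\varepsilon]\times M\mid \pi(x)=\varphi(t,s)\}.
\]
It is a fiber bundle over $(0,\varepsilon]$, and the inclusion of its fiber over $0$ is a homotopy equivalence. Hence $H_1(X,\Q)\to H_1(\pi^{-1}(U),\Q)$ is an isomorphism. A subanalytic cycle representing $\gamma$ in the fiber over $\varepsilon$ is therefore the boundary of a subanalytic $2$-chain $C$ in $X$, with rational coefficients.

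{\bf Step 3:} For general $\delta\in(0,\varepsilon)$, the boundary of $C\cap\{t\leq\delta\}$ represents $\gamma$ in the fiber over $\delta$. By Stokes' formula,
\[
a_\gamma(\delta,s)=\int_{C\cap\{t\leq\delta\}}\Omega .
\]
The chain $C$ has finite area. As $\delta\to0$, the right hand side thus tends to the integral over $C\cap\{t=0\}$, which is zero by Step 1. Since $a_\gamma$ is continuous, the proposition follows.
\end{proof}

\section{A Wirtinger equality on the base}\label{orthogonal}

\begin{proposition}\label{normal}
In the decomposition \eqref{decomposition}, one has $\varphi^*\alpha_\gamma=0$ for every $\gamma\in\N$.
\end{proposition}

\begin{proof}
{\bf Step 1:} Substitute $x=a\Omega+b\bar\Omega+uh+t\ell$ in \eqref{fujiki}. We have
\[
q(x)=2ab\,q(\Omega,\bar\Omega)+u^2q(h)+2ut\,q(h,\ell).
\]
Comparing the coefficients of $u^gt^g$ and of $ab\,u^{g-1}t^{g-1}$ gives
\begin{equation}\label{ratio}
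g\int_Zf^*(\Omega\bar\Omega\,h^{g-1}\ell^{g-1})
=\lambda\int_Zf^*(h^g\ell^g),\qquad
\lambda=\frac{q(\Omega,\bar\Omega)}{q(h,\ell)}.
\end{equation}
By the Fujiki formula, the same identity holds on $M$, with $n$ in place of $g$ and the same $\lambda$.

{\bf Step 2:} The current
\[
\eta=\frac n{v_M}\,\pi_*(\Omega\wedge\bar\Omega\wedge\omega^{n-1})
\]
is a closed positive $(1,1)$-current on $\P^n$. By \eqref{ratio} for $M$, it is cohomologous to $\lambda H$, where $H$ is a Fubini--Study form in the hyperplane class. By \eqref{local}, on $B^\circ$ it is the smooth form
\[
\eta=\sqrt{-1}\sum_{j=1}^n\alpha_{e_j}\wedge\overline{\alpha_{e_j}},
\]
for any unitary basis $e_1,\dots,e_n$.

The local potentials of $\eta$ are smooth on $B^\circ$. Hence $\eta$ can be pulled back to a resolution of $Y$, where it gives a closed positive current in the class of $\lambda\varphi^*H$. It follows that
\begin{equation}\label{upper}
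\int_{Y^\circ}\varphi^*\eta\wedge\varphi^*H^{g-1}\leq\lambda\int_Y\varphi^*H^g .
\end{equation}

{\bf Step 3:} Over $Y^\circ$, choose the unitary basis so that $e_1,\dots,e_g$ span $\F_\R$ over $\C$, and the other vectors span $\N_\R$. This splits $\varphi^*\eta$ into a sum $\eta_\F+\eta_\N$ of semipositive forms. Formula \eqref{local} for the fibration $p$ gives
\[
\eta_\F=\frac g{v_Z}\,p_*f^*(\Omega\wedge\bar\Omega\wedge\omega^{g-1}),
\qquad v_Z=\int_{p^{-1}(y)}f^*h^g.
\]
The set $p^{-1}(Y^\circ)$ has full measure in $Z$. So \eqref{ratio} gives
\[
\int_{Y^\circ}\eta_\F\wedge\varphi^*H^{g-1}=\lambda\int_Y\varphi^*H^g .
\]
Comparing with \eqref{upper}, we obtain $\eta_\N\wedge\varphi^*H^{g-1}=0$. Since $\varphi^*H$ is positive definite on a dense open set, $\eta_\N=0$. This means that $\varphi^*\alpha_{e_j}=0$ for all $j>g$.
\end{proof}

\section{Vanishing cycles and elliptic curves}

In this section we prove Theorem \ref{main}. Assume that $\dim Z_0>0$ or $r\geq 2$. Let $Z'$ be one of the factors $Z_i$ of positive dimension, and $Z''$ the product of the others. Either $Z'$ is a torus, or $\dim Z''>0$.

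Write accordingly $p=p'\times p''$, $Y=Y'\times Y''$ and $\F=\F'\oplus\F''$. For $\gamma\in\V$, let $\gamma'$ and $\gamma''$ be its components in $\F'$ and $\F''$.

\subsection{A general singular value}

\begin{definition}
A point $y=(y',y'')\in Y\setminus Y^\circ$ is {\bf ordinary} if the following conditions hold near $y$.
\begin{description}
\item[(a)] $Y$ is smooth, and $D=Y\setminus Y^\circ$ is a smooth divisor.
\item[(b)] The sheaf $\varphi^{-1}R^1\pi_*\Q$ is constant on $D$.
\item[(c)] Either $p''$ is smooth over $y''$, or $D=Y'\times D''$ for a divisor $D''\subset Y''$.
\end{description}
\end{definition}

Since $Y$ is normal and $R^1\pi_*\Q$ is constructible, the non-ordinary points of $Y\setminus Y^\circ$ lie in a closed algebraic subset $\Xi\subset Y$ of codimension at least $2$.

Let $y$ be an ordinary point such that $p'$ is smooth over $y'$, and put $F'=p'^{-1}(y')$. Then $\F'$ extends across $D$ as a variation of Hodge structures near $y$. Take the vanishing cycles at $b_0=\varphi(y)$, and project them to $\F'$. We obtain a subspace
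\[
K_y\subset H_1(F',\Q).
\]

\begin{proposition}\label{elliptic}
Either $K_y=0$, or $K_y$ is the rational first homology of an elliptic curve in $F'$. If $Z'$ is a torus, the action form of $p'$ associated with any element of $K_y$ is pulled back from a quotient of $Y'$ of dimension at most $1$.
\end{proposition}

\begin{proof}
{\bf Step 1:} Restrict the family to a disc through $y$ transversal to $D$. The specialization map from $H^1(M_{b_0},\Q)$ to the cohomology of the nearby fiber, equipped with the limit mixed Hodge structure, is a morphism of mixed Hodge structures \cite[Chapter 11]{PS}. The space $\Van$ is the kernel of the dual map, so it is a mixed Hodge substructure of the limit of $\V$.

The projection $\V\to\F'$ induces a morphism of limits, and the limit of $\F'$ is the pure Hodge structure $H_1(F',\Q)$. Hence $K_y$ is a Hodge substructure. It remains to bound its dimension.

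{\bf Step 2:} Choose coordinates $(t,s)$ near $y$ with $D=\{t=0\}$. If $p''$ is not smooth over $y''$, use (c) to choose product coordinates on $Y'\times Y''$ in which $t$ is a coordinate on $Y''$.

Let $\gamma\in\Van$. By Proposition \ref{normal}, $\varphi^*\alpha_\gamma=\varphi^*\alpha_{\gamma'}+\varphi^*\alpha_{\gamma''}$. The primitive given by Proposition \ref{vanishing} can therefore be written as
\[
a_\gamma=A'+A''.
\]
Here $A'$ is a holomorphic function near $y'$ on $Y'$, and $dA'$ is the action form of $p'$ associated with $\gamma'$. The function $A''$ depends only on the point of $Y''$.

Suppose that $p''$ is not smooth over $y''$. Then $A'$ is independent of $t$, and $A'+A''\to0$ as $t\to0^+$, for every value of the coordinates on $Y'$. Hence $A'$ is constant, so $\gamma'=0$. In this case $K_y=0$.

Suppose now that $p''$ is smooth over $y''$. Then $A''$ is holomorphic near $y''$, and $A'+A''$ vanishes on $D$. Thus $dA'(y')$ is proportional to the restriction of $dt$ to $T_{y'}Y'$. Action forms identify $H_1(F',\R)$ with $T^*_{y'}Y'$, so $K_y\otimes\R$ lies in a complex line. Together with Step 1, this proves the first assertion.

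{\bf Step 3:} Let $Z'$ be a torus and $\gamma'\neq0$. We are in the second case of Step 2, and $A'$ is a non-constant affine linear function.

The intersection $D\cap(Y'\times\{y''\})$ contains $y$, has codimension at most $1$ there, and lies locally in a level set of $A'$. Its irreducible component through $y$ is therefore an algebraic hypersurface of $Y'$ with constant tangent hyperplane $\ker dA'$. Such a hypersurface is a translate of an abelian subvariety. The form $dA'$ is pulled back from the quotient by this subvariety.
\end{proof}

\subsection{Complete curves in the base}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1:} We choose a complete irreducible curve $\Gamma\subset Y$. If $Z'$ is a torus, let $\Gamma$ be a general complete intersection curve in $Y$. Otherwise, fix a general point $y'\in Y'$, and take a general complete intersection curve in $\{y'\}\times Y''$.

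In both cases $\Gamma$ is smooth, meets $Y^\circ$ and avoids $\Xi$. Along $\Gamma$, the map $p'$ is smooth and the variation $\F'$ is constant. Denote the corresponding abelian variety by $F'$.

{\bf Step 2:} We claim that
\begin{equation}\label{span}
H_1(F',\Q)=\sum_{y\in\Gamma\setminus Y^\circ}K_y .
\end{equation}
Let $\gamma\in H_1(F',\Q)$ be $h$-orthogonal to the right hand side. It defines a flat section of $\V$ over $\Gamma\cap Y^\circ$. The decomposition \eqref{decomposition} is orthogonal, so this section is orthogonal to the vanishing cycles at every point of $\Gamma\setminus Y^\circ$.

By Proposition \ref{extension}, $\alpha_\gamma$ extends to a holomorphic section of the vector bundle $(\varphi|_\Gamma)^*\Omega^1_{\P^n}$ over all of $\Gamma$. The Euler sequence embeds this bundle in $(\varphi|_\Gamma)^*\mathcal O(-1)^{n+1}$. Since $\varphi$ is finite, the latter has no non-zero sections. Therefore $\alpha_\gamma=0$, so $\gamma=0$. This proves \eqref{span}.

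{\bf Step 3:} By \eqref{span} and Proposition \ref{elliptic}, $F'$ is generated by elliptic curves. Applying this to each factor of $Z$, we obtain (i).

Now let $Z'=Z_0$. By \eqref{span}, the action forms of the elements of the spaces $K_y$ span $H^0(Y_0,\Omega^1)$. By Proposition \ref{elliptic}, $Y_0$ has a homomorphism with finite kernel to a product of elliptic curves. Since $Z_0$ is isogenous to $F'\times Y_0$, it is isogenous to a product $\prod E_i$ of elliptic curves.

The Hodge structure $H^2_{tr}(M)$ is simple, and its restriction to $Z_0$ is non-zero on $\Omega$. Hence it embeds in one of the summands $H^1(E_i)\otimes H^1(E_j)$ of $H^2(Z_0,\Q)$. These have dimension $4$, which proves (ii).
\end{proof}

\section{Absolutely trianalytic tori}

\begin{proof}[Proof of Theorem \ref{absolute}]
Suppose that the normalization has infinite fundamental group. By the Beauville--Bogomolov decomposition, it has a finite covering $Z$ with $b_1(Z)>0$. Let $f:Z\to M$ be the resulting immersion. By Claim \ref{trianalytic}, the identity \eqref{fujiki} holds on all of $H^2(M,\C)$.

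{\bf Step 1:} We recall why $f$ persists under small deformations of $M$ (compare \cite{V1,SV}). Consider any hyperk\"ahler structure $(I,J,K)$ in the given deformation class for which the tangent spaces of $Z$ are $I$-invariant.

By \eqref{fujiki}, the K\"ahler forms of all induced complex structures have the same top power integrated over $Z$. For $\omega_I$ this integral computes the Riemannian volume. The equality case of Wirtinger's inequality then shows that the tangent spaces of $Z$ are invariant under every induced complex structure. In particular, $f$ is a holomorphic symplectic immersion for each of them.

Choose a basis $\omega_1,\dots,\omega_k$ of $H^{1,1}(M,\R)$ consisting of K\"ahler classes. Move successively along the twistor lines of their $(1,1)$-parts, by small amounts $t_1,\dots,t_k\in\C$. Ricci-flat metrics depend smoothly on the complex structure and the K\"ahler class, so we get a smooth family of complex structures for which $f$ is a holomorphic symplectic immersion. Up to normalization, the differential of its period map at $0$ is $(t_j)\mapsto\sum t_j\omega_j$. By the local Torelli theorem, this family covers a neighborhood of the origin in the Kuranishi space.

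{\bf Step 2:} By \cite{M2}, $\pi$ extends to a family of Lagrangian fibrations over the hypersurface of the Kuranishi space where $\ell$ has type $(1,1)$. Their base is still $\P^n$. A point of $f(Z)$ lying in a smooth fiber stays in a smooth fiber after a small deformation.

Projective manifolds of Picard number $2$ are dense in this hypersurface. For such a deformation $M'$, the immersion $f$ is adapted, and $Z$ has a torus factor up to a finite covering because $b_1(Z)>0$. Theorem \ref{main} (ii) gives
\[
b_2(M)-2=\dim_\Q H^2_{tr}(M')\leq4,
\]
contrary to the assumption $b_2(M)\geq7$.
\end{proof}

\begin{remark}\label{OG6}
The case left open does occur for singular symplectic varieties. O'Grady's singular sixfold has $b_2=7$, and its singular locus is the quotient of a $4$-dimensional torus by $\pm1$ \cite{MRS}. This description persists under locally trivial deformations \cite{FF}. In the model fibered over the linear system $|2\Theta|=\P^3$ on an abelian surface, the torus maps onto the Kummer surface of reducible curves, which lies in the discriminant. Thus a proof that absolutely trianalytic tori never exist for $b_2\geq7$ would have to use the smoothness of $M$ in an essential way.
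\end{remark}

\end{document}
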